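\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The cohomology algebra of a splitting algebra]{The cohomology algebra of the splitting algebra of an arbitrary finite poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelton computed the bigraded space $\Ext_{A'_\Gamma}(\F,\F)$, where $A'_\Gamma$ is an associated graded algebra of the splitting algebra $A_\Gamma$ of a ranked poset $\Gamma$ with a least element. We determine the cohomology of $A_\Gamma$ itself, with its product and its $A_\infty$-structure. It is the relative cohomology of the order complex modulo its subcomplexes of chains of bounded span, under cup product. We then remove all hypotheses on the finite poset. The general answer, and the resulting formula for the Hilbert series, involve the fundamental group of the order complex. In Shelton's setting we deduce that $A_\Gamma$ is Koszul if and only if $\Gamma$ is Cohen-Macaulay, which answers a question of Kloefkorn and Shelton. We also show that $A'_\Gamma$ can be numerically Koszul when $A_\Gamma$ is not, which answers a question of Shelton.
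\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field, and it supplies the coefficients of every homology and cohomology group.

Let $\Gamma$ be a finite poset with a {\it height function}, that is, a map $\rk:\Gamma\to\mathbb Z$ with $\rk(x)>\rk(y)$ whenever $x>y$. Put $d(x,y)=\rk(x)-\rk(y)$. We call $\Gamma$ {\it ranked} if $d(x,y)=1$ whenever $x$ covers $y$. The {\it splitting algebra} $A_\Gamma$, whose definition is recalled in \ref{original}, is due to Gelfand, Retakh, Serconek and Wilson \cite{GRSW} for ranked posets and to Retakh and Wilson \cite{RW} in general.

Suppose that $\Gamma$ is ranked and has a least element $*$, of rank $0$. Then the rank filters $A_\Gamma$, with associated graded algebra $A'_\Gamma$. Write $\Delta(P)$ for the order complex of a poset $P$, and let $\Gamma_{b,q}=\{a\in(*,b)\mid d(b,a)<q\}$. The main theorem of Shelton's paper \cite{Sh} is the isomorphism of vector spaces
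\begin{equation}\label{shelton}
\Ext^{p,q}_{A'_\Gamma}(\F,\F)\cong\bigoplus_{\rk(b)\ge q}\tilde H^{p-2}(\Delta(\Gamma_{b,q})),\qquad p,q\ge1 .
\end{equation}
For $A_\Gamma$ this gives only an upper bound, and Shelton showed by an example that the bound need not be attained.

To describe the cohomology of $A_\Gamma$, write $\Delta=\Delta(\Gamma)$, call $d(x_0,x_n)$ the {\it span} of a chain $x_0>\cdots>x_n$, and set
$$\Delta_q=\{\text{chains of span less than }q\}\subseteq\Delta,\qquad q\ge1 .$$
Spans add under concatenation, so the cup product of simplicial cochains maps $C^\bullet(\Delta,\Delta_q)\otimes C^\bullet(\Delta,\Delta_r)$ into $C^\bullet(\Delta,\Delta_{q+r})$. We say that a differential graded (dg) algebra is a {\it model} for $\Ext_A(\F,\F)$ if it is quasi-isomorphic, as a dg algebra with internal grading, to the dual of the bar construction of $A$. A model determines the Yoneda product and the whole $A_\infty$-structure.

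\begin{thm}\label{intro1}
Let $\Gamma$ be a finite poset with a least element and any height function. Then $\F\oplus\bigoplus_{q\ge1}C^\bullet(\Delta,\Delta_q)$, with the cup product, is a model for $\Ext_{A_\Gamma}(\F,\F)$. In particular, for $p,q\ge1$,
$$\Ext^{p,q}_{A_\Gamma}(\F,\F)\cong H^p(\Delta,\Delta_q)\cong\tilde H^{p-1}(\Delta_q)
\quad\text{and}\quad
\Tor^{A_\Gamma}_{p,q}(\F,\F)\cong\tilde H_{p-1}(\Delta_q).$$
\end{thm}

The proof also recovers \eqref{shelton}, together with the product on $\Ext_{A'_\Gamma}(\F,\F)$; see \ref{graded}.

The definition of $A_\Gamma$ does not need a least element, but the basis theorems and Hilbert series formulas of \cite{GRSW}, \cite{RSW2} and \cite{RW} assume one. Our second theorem does not. The splitting algebra of a disjoint union is the free product of the splitting algebras of the components, so we take $\Gamma$ to be connected.

Let $\Pi$ be the fundamental groupoid of $\Delta$ on the vertex set $\Gamma$, let $\pi$ be the fundamental group, and let $I$ denote the augmentation ideal of either. An $n$-cochain on $\Pi$ is {\it polynomial of degree at most $q$} if its multilinear extension kills $I^{k_1}\otimes\cdots\otimes I^{k_n}$ whenever $\sum k_i>q$. These cochains form a complex $\cP_q(\Pi)$, and $\cP_q(\pi)$ is defined in the same way. Let $\cE_q\subseteq\cP_q(\Pi)$ consist of the cochains that vanish on all chains $x_0\ge\cdots\ge x_n$ of span less than $q$. Finally, with $\mu$ the M\"obius function of $\Gamma$, put
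$$h_\pi(t)=\sum_{k\ge0}\dim\big(I^k/I^{k+1}\big)t^k\quad(I\subset\F\pi),
\qquad M_\Gamma(t)=\sum_{a\le b}\mu(a,b)\,t^{d(b,a)}.$$

\begin{thm}\label{intro2}
Let $\Gamma$ be any finite connected poset, with any height function.

{\rm(1)} $\F\oplus\bigoplus_{q\ge1}\cE_q$, with the cup product, is a model for $\Ext_{A_\Gamma}(\F,\F)$.

{\rm(2)} For each $q\ge1$ there is a long exact sequence
$$\cdots\to\Ext^{p,q}_{A_\Gamma}(\F,\F)\to H^p(\cP_q(\pi))\to H^p(\Delta_q)\to\Ext^{p+1,q}_{A_\Gamma}(\F,\F)\to\cdots.$$

{\rm(3)} The Hilbert series of $A_\Gamma$ is
$$H(A_\Gamma,t)=\frac{1-t}{h_\pi(t)^{-1}-t\,M_\Gamma(t)}.$$
\end{thm}

When $\Gamma$ has a least element, $h_\pi=1$ and (3) is the formula of \cite{RSW2} and \cite{RW}. In general the group cannot be eliminated from the answer: by (3), $H(A_\Gamma,t)$ and $M_\Gamma$ determine $h_\pi$, and every finitely presented group occurs as $\pi$.

We now return to the setting of \cite{Sh}. There $\Gamma$ is {\it Cohen-Macaulay} if each $\Delta((a,b))$ has reduced homology only in its top degree $d(b,a)-2$. It is {\it uniform} if $\Gamma_{b,3}$ is connected whenever $\rk(b)\ge3$. Shelton proved that these conditions are equivalent to $A'_\Gamma$ being Koszul and quadratic, respectively. Both properties pass from $A'_\Gamma$ to $A_\Gamma$, and Kloefkorn and Shelton \cite[\S1]{KS} left open whether the Koszul property passes back.

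\begin{thm}\label{intro3}
Let $\Gamma\ne\{*\}$ be a finite ranked poset with a least element $*$.

{\rm(1)} $A_\Gamma$ is Koszul if and only if $\Gamma$ is Cohen-Macaulay, and hence if and only if $A'_\Gamma$ is Koszul.

{\rm(2)} $A_\Gamma$ is quadratic if and only if $H_1(\Delta_3)=0$.

{\rm(3)} The global dimension of $A_\Gamma$ is the largest $p$ such that $\tilde H_{p-2}(\Delta((a,b)))\ne0$ for some $a<b$.
\end{thm}

For uniform $\Gamma$, Kloefkorn and Shelton found examples in which $A'_\Gamma$, or equivalently its quadratic dual $R_\Gamma$, is numerically Koszul but not Koszul. Shelton \cite[\S1]{Sh} asked whether $A_\Gamma$ has the same two properties in every such example. By \ref{intro3} it is never Koszul. The other property can fail.

\begin{thm}\label{intro4}
There is a uniform ranked poset $\Gamma$, with a least and a greatest element, such that over every field:

{\rm(1)} $A'_\Gamma$ is numerically Koszul and $A_\Gamma$ is not;

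{\rm(2)} the opposite poset is not uniform, but its splitting algebra is quadratic.
\end{thm}

It is stated without proof in \cite[\S2.2]{RSW3} that, for uniform $\Gamma$, the algebras $A_\Gamma^!$ and $R_\Gamma$ are Koszul together and have equal Hilbert series. Theorem \ref{intro3} proves the first statement, and Theorem \ref{intro4} shows that the second is false in general.

Several ingredients come from earlier work. Our resolution is a weighted form of Adams' cobar construction \cite{Adams}. The filtration in Section 3 is that of \cite{GRSW} and \cite{RW}, and the coalgebra $S$ there is Shelton's complex with a coproduct added. The complexes $\Delta_q$ appear in the theory of magnitude homology (see \cite{Otter} and \cite{DIMZ}), and Kitajima \cite{Kit} has studied them for graded posets. Polynomial cocycles on groups go back to Passi \cite{Passi}. Lemma \ref{jets} is a higher order version of the usual description of noncommutative differential forms \cite{CQ}; for the link with Hasse-Schmidt algebras see \cite{HLV}.

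\section{Definitions and preliminaries}

\begin{defn}\label{original}
The algebra $A_\Gamma$ has a generator $a_q(x,y)$ of degree $q$ for each $x>y$ and each $1\le q\le d(x,y)$. With $t$ a central variable and $P_{xy}=1+\sum_q a_q(x,y)t^q$, its relations are the coefficients of
$$P_{xy}P_{yz}=P_{xz},\qquad x>y>z.$$
\end{defn}

Each $P_{xy}$ is the product of the polynomials along any saturated chain from $x$ to $y$, so this agrees with \cite{RW}. If $\Gamma$ is ranked, write $P_{xy}=1-te$ for an edge $e=(x\to y)$ of the Hasse graph. The relations then say that $(1-te_1)\cdots(1-te_n)$ depends only on the ends of the path $e_1,\dots,e_n$, which is the definition in \cite{GRSW} and \cite{Sh}. The {\it rank filtration}, which defines $A'_\Gamma$, places the edge $x\to y$ at level $\rk(x)$.

In this paper a {\it coalgebra} is a coassociative dg coalgebra without counit, $C=\bigoplus_{q\ge1}C_q$, with differential $\partial$ and coproduct $\nabla$. The index $q$ is the {\it weight}, and both operations preserve total weight. Each $C_q$ lies in homological degrees $\ge1$ and is finite dimensional in each degree. The cobar construction $\Omega C$ is the tensor algebra on the desuspension $s^{-1}C$, with differential
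$$s^{-1}c\ \longmapsto\ -s^{-1}\partial c+\sum(-1)^{|c'|}s^{-1}c'\cdot s^{-1}c'',\qquad\text{where }\nabla c=\sum c'\otimes c''.$$

\begin{defn}
A coalgebra $C$ is {\it aspherical} if $H_i(\Omega C)=0$ for all $i>0$.
\end{defn}

We use four standard facts.

\begin{lemma}\label{standard}
{\rm(1)} A quasi-isomorphism of coalgebras $C\to C'$ induces a quasi-isomorphism $\Omega C\to\Omega C'$.

{\rm(2)} Let $C$ have a filtration, finite in each weight and compatible with $\partial$ and $\nabla$. If $\gr C$ is aspherical, then so is $C$, and $\gr H_0(\Omega C)\cong H_0(\Omega\gr C)$ as algebras.

{\rm(3)} A direct sum of two aspherical coalgebras is aspherical.

{\rm(4)} If $C$ is aspherical and $A=H_0(\Omega C)$, then $\F\oplus C$ is quasi-isomorphic, as a dg coalgebra, to the bar construction of $A$. Hence $\Tor^A(\F,\F)\cong\F\oplus H(C)$, and the graded dual $\F\oplus C^*$ is a model for $\Ext_A(\F,\F)$.
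\end{lemma}

\begin{proof}
For (1), filter by word length, which is bounded in each weight, and use the K\"unneth theorem. For (2), we have $\gr\Omega C=\Omega\gr C$, and the resulting spectral sequence is concentrated in total degree $0$. For (3), $\Omega(C\oplus C')$ is the free product of $\Omega C$ and $\Omega C'$, so the K\"unneth theorem applies again. Part (4) is the fundamental theorem on twisting morphisms \cite[\S2.3]{LV}: for connected weight graded $A$ and $\F\oplus C$, a map $\Omega C\to A$ is a quasi-isomorphism if and only if the adjoint map from $\F\oplus C$ to the bar construction of $A$ is one.
\end{proof}

\section{Proof of Theorem \ref{intro1}}

In this section $\Gamma$ has a least element $*$, and we normalize so that $\rk(*)=0$. Given a chain $x_0>\cdots>x_n$, we abbreviate $d(x_0,x_i)$ to $d_i$.

\begin{defn}
Let $C(\Gamma)_q=C_\bullet(\Delta,\Delta_q)$. Write $[x_0\cdots x_n;q]$ for the class of $x_0>\cdots>x_n$; it is zero if $d_n<q$. The differential is the simplicial boundary, and
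$$\nabla[x_0\cdots x_n;q]=\sum_{0<i<n}\ \sum_{\substack{r+s=q\\ r,s\ge1}}[x_0\cdots x_i;r]\otimes[x_i\cdots x_n;s].$$
\end{defn}

This coproduct is induced by the Alexander-Whitney map, so $C=C(\Gamma)$ is a coalgebra and its dual is the dg algebra of \ref{intro1}. Identify $s^{-1}[xy;q]$ with $a_q(x,y)$. The differential of $s^{-1}[xyz;q]$ is then the coefficient of $t^q$ in $P_{xz}-P_{xy}P_{yz}$. Therefore
$$H_0(\Omega C)=A_\Gamma .$$
What has to be proved is the following.

\begin{prop}\label{key}
If $\Gamma$ has a least element, then $C(\Gamma)$ is aspherical.
\end{prop}

We simplify $C$ in stages. Put $m(x,q)=q\rk(x)-q(q-1)/2$, and place $[x_0\cdots x_n;q]$ at level $m(x_0,q)$. Deleting $x_0$ lowers the level, and the other faces preserve it. Also
$$m(x_0,r+s)-m(x_0,r)-m(x_i,s)=s\,(d_i-r),$$
and $r\le d_i$ in every nonzero term of $\nabla$. So the levels define an increasing filtration of the coalgebra $C$, and in $\gr C$ we have
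\begin{align*}
\partial[x_0\cdots x_n;q]&=\sum_{i=1}^n(-1)^i[x_0\cdots\widehat{x_i}\cdots x_n;q],\\
\nabla[x_0\cdots x_n;q]&=\sum_{i>0,\ d_i<q}[x_0\cdots x_i;d_i]\otimes[x_i\cdots x_n;q-d_i].
\end{align*}

\begin{defn}
Let $S$ have a basis element $\langle x_0\cdots x_n;q\rangle$, of weight $q$ and degree $n+1$, for each chain $x_0>\cdots>x_n$ with $n\ge0$ and each $q$ with $d_n<q\le\rk(x_0)$. Set
\begin{align*}
\partial\langle x_0\cdots x_n;q\rangle&=\sum_{i=1}^n(-1)^i\langle x_0\cdots\widehat{x_i}\cdots x_n;q\rangle,\\
\nabla\langle x_0\cdots x_n;q\rangle&=\sum_{i=1}^n\langle x_0\cdots x_{i-1};d_i\rangle\otimes\langle x_i\cdots x_n;q-d_i\rangle.
\end{align*}
\end{defn}

\begin{lemma}\label{small}
$S$ is a coalgebra, and there is a quasi-isomorphism of coalgebras $\varphi:\gr C\to S$.
\end{lemma}

\begin{proof}
For a basis element $c=[x_0\cdots x_n;q]$, so that $d_n\ge q$, put
$$\varphi(c)=\begin{cases}\langle x_0\cdots x_{n-1};q\rangle&\text{if }d_{n-1}<q,\\0&\text{if }d_{n-1}\ge q.\end{cases}$$

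Suppose $d_{n-1}<q$. The $n$th face of $c$ is zero. For $1\le i\le n-1$, the $i$th terms of $\partial c$ and $\nabla c$ are sent to the $i$th terms of $\partial\varphi(c)$ and $\nabla\varphi(c)$.

Suppose $d_{n-1}\ge q$. Then $\varphi$ kills the faces with $i\le n-2$. It sends the last two faces to the same element, and they occur with opposite signs. In each term of $\nabla c$ it kills the second factor, since $d(x_i,x_{n-1})\ge q-d_i$.

So $\varphi$ commutes with $\partial$ and $\nabla$. The map $\iota\langle x_0\cdots x_n;q\rangle=[x_0\cdots x_n*;q]$ is a chain map with $\varphi\iota=1$. In particular $\varphi$ is onto, so $S$ is a coalgebra. In weight $q$ the cokernel of $\iota$ has the basis $[\sigma;q]$, $[\sigma*;q]$, where $\sigma$ runs over the chains in $\Gamma\setminus\{*\}$ of span at least $q$. The last face sends $[\sigma*;q]$ to $\pm[\sigma;q]$, and the other faces retain $*$. The cokernel is therefore the cone of an isomorphism. Hence $\iota$ and $\varphi$ are quasi-isomorphisms.
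\end{proof}

\begin{lemma}\label{words}
$S$ is aspherical.
\end{lemma}

\begin{proof}
Filter $S$ by homological degree. The associated graded coalgebra $S^0$ has the same coproduct and zero differential. By \ref{standard}(2) it is enough to treat $S^0$.

A {\it letter} is a pair $(x,j)$ with $1\le j\le\rk(x)$. In a word, the gap between adjacent letters $(x,j)(y,k)$ is a {\it link} if $x>y$ and $j=d(x,y)$. The assignment
$$\langle x_0\cdots x_n;q\rangle\ \longmapsto\ (x_0,d_1)(x_1,d_2-d_1)\cdots(x_{n-1},d_n-d_{n-1})(x_n,q-d_n)$$
identifies the basis of $S^0$ with the nonempty words all of whose gaps are links. Under it, $\nabla$ becomes deconcatenation.

A monomial of $\Omega S^0$ is thus a word $w$ together with a set $U$ of links of $w$, namely the gaps at which $w$ has not been cut. Its degree is $|U|$, and its differential is $\sum_{l\in U}\pm(w,U\setminus\{l\})$. So $\Omega S^0$ is a direct sum of complexes, one for each word. If $w$ has no link, its summand is $\F$ in degree $0$. If $w$ has a link $l$, the sets $U$ that omit $l$ span a subcomplex, and deleting $l$ matches the remaining sets bijectively with these. The summand is then the cone of an isomorphism, and is acyclic.
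\end{proof}

\begin{proof}[Proof of \ref{key} and \ref{intro1}]
By \ref{small}, \ref{words} and \ref{standard}(1), $\gr C$ is aspherical. By \ref{standard}(2), so is $C$. Now apply \ref{standard}(4). Since $\Delta$ is a cone, $H_p(\Delta,\Delta_q)\cong\tilde H_{p-1}(\Delta_q)$, and likewise in cohomology.
\end{proof}

The words without links are the monomials of the canonical basis of \cite{GRSW} and \cite{RW}. We have not used that basis theorem. The same argument gives a multiplicative form of \eqref{shelton}.

\begin{prop}\label{graded}
If $\Gamma$ is ranked and has a least element, then $\F\oplus S^*$ is a model for $\Ext_{A'_\Gamma}(\F,\F)$. In particular \eqref{shelton} holds.
\end{prop}

\begin{proof}
An edge $x\to y$ has level $m(x,1)=\rk(x)$. Conversely, $a_q(x,y)$ is a signed sum of products of $q$ distinct edges of a path starting at $x$, and the ranks in such a product add up to at most $m(x,q)$. So the filtration induced on $A_\Gamma=H_0(\Omega C)$ is the rank filtration. By \ref{standard} and \ref{small} we get $A'_\Gamma\cong H_0(\Omega S)$, and \ref{standard}(4) applies to $S$. Finally, the elements $\langle b\,x_1\cdots x_n;q\rangle$ with $b$ and $q$ fixed span the reduced chain complex of $\Delta(\Gamma_{b,q})$, shifted by two degrees.
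\end{proof}

\section{Proof of Theorem \ref{intro2}}

Now let $\Gamma$ be any finite connected poset with a height function. The groupoid $\Pi$ is obtained from the category $\Gamma$ by inverting every arrow. We compose from left to right, and write $\gamma_{xy}\in\Pi(x,y)$ for the arrow given by $x\ge y$. Fix $o\in\Gamma$ and put $\pi=\Pi(o,o)$.

Let $N$ be the unnormalized chain complex of the nerve of $\Pi$:
$$N_n=\bigoplus_{x_0,\dots,x_n\in\Gamma}\F\Pi(x_0,x_1)\otimes\cdots\otimes\F\Pi(x_{n-1},x_n).$$
The inner faces multiply adjacent factors, and the outer faces apply the augmentation to the first or last factor. Let $F^kN$ be the sum of the subspaces $I^{k_1}\otimes\cdots\otimes I^{k_n}$ with all $k_i\ge0$ and $\sum k_i\ge k$. Each $F^kN$ is a subcomplex. The quotient $N/F^{q+1}N$ is finite dimensional in each degree, because $\pi$ is finitely generated, and its dual is $\cP_q(\Pi)$.

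Let $D_q\subset N$ be spanned by the simplices $(\gamma_{x_0x_1},\dots,\gamma_{x_{n-1}x_n})$ with $x_0\ge\cdots\ge x_n$, $n\ge0$ and $d(x_0,x_n)<q$. This is the unnormalized chain complex of $\Delta_q$. The quotient $N/F^1N$ has as a basis the set of all tuples of elements of $\Gamma$. Distinct chains give distinct tuples, so
\begin{equation}\label{disjoint}
D_q\cap F^1N=0 .
\end{equation}

\begin{defn}
For $q\ge1$ let $K_q=N/(F^{q+1}N+D_q)$. The component $K_{r+s}\to K_r\otimes K_s$ of the coproduct on $K=\bigoplus K_q$ is induced by the Alexander-Whitney map of $N$.
\end{defn}

The coproduct is well defined. The Alexander-Whitney map sends $F^{r+s+1}N$ into $\sum_{a+b=r+s+1}F^aN\otimes F^bN$, and in each summand $a>r$ or $b>s$. If a chain of span less than $r+s$ is cut at a vertex, then the front has span less than $r$ or the back has span less than $s$. Note also that $N_0\subset D_q$, so $K$ lies in degrees $\ge1$. The dual of $K_q$ is $\cE_q$.

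\begin{lemma}\label{H0}
$H_0(\Omega K)\cong A_\Gamma$.
\end{lemma}

\begin{proof}
Let $G$ be a connected graded algebra. A graded homomorphism $H_0(\Omega K)\to G$ amounts to a map $Q$ from the arrows of $\Pi$ to the group $1+\prod_{q\ge1}G_qt^q$ with three properties:
\begin{itemize}
\item[(a)] $Q(gh)=Q(g)Q(h)$ for composable $g,h$;
\item[(b)] $Q(\gamma_{xy})$ is a polynomial of degree at most $d(x,y)$;
\item[(c)] for each $q$, the coefficient of $t^q$ in the linear extension of $Q$ vanishes on $I^{q+1}$.
\end{itemize}
Since $Q(I)\subseteq tG[[t]]$, property (c) follows from (a). By the universal property of $\Pi$, a map satisfying (a) is the same as a family of series $Q(\gamma_{xy})$, $x>y$, with $Q(\gamma_{xy})Q(\gamma_{yz})=Q(\gamma_{xz})$. Together with (b), this is a graded homomorphism $A_\Gamma\to G$.
\end{proof}

We will show that, for the filtration $F$, the coalgebra $\gr K$ is quasi-isomorphic to a direct sum of two coalgebras. One depends only on the poset and the other only on the group. The first is $L(\Gamma)$, where $L(\Gamma)_q=N/(F^1N+D_q)$ is the complex of all tuples in $\Gamma$ modulo $D_q$.

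\begin{lemma}\label{flat}
$L(\Gamma)$ is aspherical.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ has a least element. Regarding chains as tuples gives a map of coalgebras $C(\Gamma)\to L(\Gamma)$. Both $C_\bullet(\Delta)$ and the complex of all tuples have the homology of a point, and $C_\bullet(\Delta_q)\to D_q$ is a quasi-isomorphism. By the five lemma $C(\Gamma)\to L(\Gamma)$ is a quasi-isomorphism, and \ref{key} applies.

In general, fix $k\ge1$. Form $\hat\Gamma$ by adjoining a least element $*$, with a height so low that $d(x,*)\ge k$ for all $x\in\Gamma$. For $q\le k$, the only chains of span less than $q$ that involve $*$ are the constant chains $(*,\dots,*)$. So the inclusion $\Gamma\to\hat\Gamma$, and the retraction sending $*$ to $o$, both preserve $D_q$ for $q\le k$. They induce maps of coalgebras in weights $\le k$. In those weights $\Omega L(\Gamma)$ is therefore a retract of $\Omega L(\hat\Gamma)$, and has no homology in positive degrees. As $k$ is arbitrary, the lemma follows.
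\end{proof}

For the second summand, let $\Lambda$ be a connected graded algebra, finite dimensional in each degree. Let $B=\bigoplus_{n\ge1}\Lambda_+^{\otimes n}$ be its reduced bar construction, with the deconcatenation coproduct and with the weight inherited from $\Lambda$. Define a coalgebra $J(\Lambda)=B\otimes\F[u]$, where $u$ has weight $1$ and degree $0$, by
$$\partial(b\,u^k)=(\partial b)\,u^k,\qquad\nabla(b\,u^k)=\sum\sum_{i+j=k}b'u^i\otimes b''u^j .$$
Thus $J(\Lambda)_q\cong\bigoplus_{1\le w\le q}B_w$.

\begin{lemma}\label{jets}
$J(\Lambda)$ is aspherical.
\end{lemma}

\begin{proof}
Put $U=\Omega B$. The counit $U\to\Lambda$ is a quasi-isomorphism \cite[\S2.3]{LV}, so $U$ has homology only in degree $0$. Choose a homogeneous basis $V$ of $s^{-1}B$. Then $U$ is free on $V$, and $\Omega J(\Lambda)$ is free on the elements $v_k=v\,u^k$ with $v\in V$ and $k\ge0$.

Let $z$ be a central variable. The formula for $\nabla$ says that $v\mapsto\sum_kv_kz^k$ defines a map of dg algebras $U\to(\Omega J(\Lambda))[[z]]$. Its coefficients $\theta_k:U\to\Omega J(\Lambda)$ are chain maps. With $U_+$ the augmentation ideal and $T$ the tensor algebra, we obtain a chain map
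\begin{gather*}
\Phi:T\big(U_+\otimes u\F[u]\big)\otimes U\longrightarrow\Omega J(\Lambda),\\
(a_1u^{k_1})\cdots(a_nu^{k_n})\otimes a\ \longmapsto\ \theta_{k_1}(a_1)\cdots\theta_{k_n}(a_n)\,\theta_0(a).
\end{gather*}

We claim that $\Phi$ is bijective. Let $a_1,\dots,a_n,a$ be monomials in $V$. The image displayed above is a sum of monomials that have the same underlying sequence of elements of $V$, and whose subscripts have the same sum. The lexicographically smallest sequence of subscripts occurs exactly once: the last letter of each $a_i$ receives the subscript $k_i$, and all other letters receive $0$. Every monomial in the $v_k$ arises in this way from exactly one basis element of the source, as one sees by cutting it after each letter with a positive subscript. So $\Phi$ is unitriangular on finite blocks, which proves the claim.

By the K\"unneth theorem, the source of $\Phi$ has homology only in degree $0$.
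\end{proof}

From now on $\Lambda=\bigoplus_kI^k/I^{k+1}$ is the associated graded algebra of $\F\pi$. Let $N(\pi)\subseteq N$ be the subcomplex of simplices all of whose vertices equal $o$.

\begin{lemma}\label{morita}
The inclusion $N(\pi)\to N$ is a filtered chain homotopy equivalence. For $w\ge1$, the inclusion $B_w\to\gr^wN$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Choose $c_x\in\Pi(x,o)$ with $c_o=1$, and put $\rho(g)=c_x^{-1}gc_y$ for $g\in\Pi(x,y)$. Then $\rho$ retracts $\Pi$ onto $\pi$, and it preserves each $I^k$. The usual homotopy between $\rho$ and the identity,
$$(g_1,\dots,g_n)\longmapsto\sum_{i=0}^n(-1)^i(g_1,\dots,g_i,c_{x_i},\rho g_{i+1},\dots,\rho g_n),$$
therefore preserves $F$. This proves the first statement. The complex $\gr N(\pi)=\bigoplus_n\Lambda^{\otimes n}$ is the unnormalized bar complex of $\Lambda$. In positive weight it is the direct sum of $B$ and the acyclic subcomplex of degenerate elements. This proves the second.
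\end{proof}

\begin{prop}\label{general}
$K$ is aspherical.
\end{prop}

\begin{proof}
The filtration $F$ passes to $K$. It is finite in each weight and is compatible with $\partial$ and $\nabla$. By \eqref{disjoint},
$$\gr K_q=L(\Gamma)_q\oplus\bigoplus_{w=1}^q\gr^wN .$$
The part of filtration degree $0$ is the subcoalgebra $L(\Gamma)$. For $1\le w\le q$ and $b\in B_w$, send $b\,u^{q-w}$ to $b\in\gr^wN\subseteq\gr K_q$. The coproduct of this element of $\gr K_q$ is the sum, over all deconcatenations $b'\otimes b''$ and all $r+s=q$, of $b'\otimes b''\in\gr K_r\otimes\gr K_s$. A term survives when $r$ is at least the weight of $b'$ and $s$ is at least the weight of $b''$. This is the coproduct of $J(\Lambda)$.

We thus have a map of coalgebras
$$L(\Gamma)\oplus J(\Lambda)\longrightarrow\gr K,$$
and it is a quasi-isomorphism by \ref{morita}. Its source is aspherical by \ref{flat}, \ref{jets} and \ref{standard}(3). Parts (1) and (2) of \ref{standard} complete the proof.
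\end{proof}

\begin{proof}[Proof of \ref{intro2}]
Part (1) follows from \ref{H0}, \ref{general} and \ref{standard}(4). By \eqref{disjoint} there is an exact sequence
$$0\to D_q\to N/F^{q+1}N\to K_q\to0 .$$
Dualizing it and using \ref{morita} gives (2).

For (3), recall that every locally finite connected graded algebra $A$ satisfies
\begin{equation}\label{euler}
H(A,t)^{-1}=\sum_{p,q}(-1)^p\dim\Tor^A_{p,q}(\F,\F)\,t^q .
\end{equation}
Write $\chi$ for the Euler characteristic of homology, and set $\Delta_0=\emptyset$. The exact sequence gives
$$H(A_\Gamma,t)^{-1}=\sum_{q\ge0}\big(\chi(N/F^{q+1}N)-\chi(\Delta_q)\big)t^q .$$
By \ref{morita}, $\gr N$ computes $\Tor^\Lambda(\F,\F)$. So \eqref{euler}, applied to $\Lambda$, shows that the first terms sum to $h_\pi(t)^{-1}/(1-t)$. By Hall's formula for $\mu$, the number $\chi(\Delta_q)$ is the sum of the $\mu(a,b)$ with $a\le b$ and $d(b,a)<q$. So the second terms sum to $tM_\Gamma(t)/(1-t)$.
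\end{proof}

\begin{rmk}
Suppose $H_1(\Delta)=0$. Then $I=I^2$, so $K=L(\Gamma)$, and the formula $\Ext^{p,q}_{A_\Gamma}(\F,\F)\cong\tilde H^{p-1}(\Delta_q)$ holds without a least element. Since $\Delta_q=\Delta$ for large $q$, the space $\Ext^p_{A_\Gamma}(\F,\F)$ is then finite dimensional if and only if $\tilde H^{p-1}(\Delta)=0$. For instance, the poset of nonempty faces of a triangulated $2$-sphere gives a finitely presented algebra with $\Ext^3$ of infinite dimension.
\end{rmk}

\begin{rmk}
Part (2) of \ref{intro2} gives a Koszul criterion for every connected ranked poset. The algebra $A_\Gamma$ is Koszul if and only if, for every $q$, the map $H^p(\cP_q(\pi))\to H^p(\Delta_q)$ is bijective for $p<q-1$ and injective for $p=q-1$.
\end{rmk}

\section{Proof of Theorem \ref{intro3}}

Let $\Gamma$ be ranked, with a least element. For $q\ge1$ put
$$T_{p,q}=H_p(\Delta,\Delta_q)\cong\Tor^{A_\Gamma}_{p,q}(\F,\F),\qquad W_{p,q}=H_p(\Delta_{q+1},\Delta_q).$$
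Sorting the chains of span exactly $q$ by their endpoints gives the familiar decomposition of magnitude homology (see \cite[\S2]{Kit}):
$$W_{p,q}\cong\bigoplus_{a<b,\ d(b,a)=q}\tilde H_{p-2}(\Delta((a,b))).$$
So $\Gamma$ is Cohen-Macaulay exactly when $W_{p,q}=0$ for all $p\ne q$. The triple $(\Delta,\Delta_{q+1},\Delta_q)$ has the exact sequence
\begin{equation}\label{triple}
T_{p+1,q+1}\to W_{p,q}\to T_{p,q}\to T_{p,q+1}\to W_{p-1,q}.
\end{equation}
Since $T_{p,q}=0$ for large $q$, it follows that
\begin{equation}\label{descent}
\text{if }W_{p,r}=0\text{ for all }r\ge q,\text{ then }T_{p,q}=0 .
\end{equation}

(1) Suppose $A_\Gamma$ is Koszul and $p\ne q$. The two neighbors of $W_{p,q}$ in \eqref{triple} vanish, so $W_{p,q}=0$. Hence $\Gamma$ is Cohen-Macaulay. Conversely, if $\Gamma$ is Cohen-Macaulay, then \eqref{descent} gives $T_{p,q}=0$ for $p<q$. (This step is also in \cite{Kit}.) For $p>q$ the vanishing is automatic, so $A_\Gamma$ is Koszul. The equivalence with the Koszul property of $A'_\Gamma$ is now \cite[Theorem 1.2]{Sh}.

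(2) The algebra $A_\Gamma$ is generated in degree $1$, so it is quadratic exactly when $T_{2,q}=0$ for all $q\ge3$. An open interval with $d(b,a)\ge2$ is nonempty, so $W_{1,q}=0$ for $q\ge2$. By \eqref{triple}, the map $T_{2,q}\to T_{2,q+1}$ is then onto. The condition therefore reduces to the vanishing of $T_{2,3}\cong H_1(\Delta_3)$.

(3) Let $g$ be the largest $p$ for which some $W_{p,q}$ is nonzero. By \eqref{descent}, $T_{p,q}=0$ for all $p>g$. Then \eqref{triple} embeds $W_{g,q}$ in $T_{g,q}$. So $g$ is the largest $p$ with $\Tor_p^{A_\Gamma}(\F,\F)\ne0$, and this is the global dimension. \qed

\section{Proof of Theorem \ref{intro4}}

A quadratic algebra $A$ is {\it numerically Koszul} if $H(A,t)H(A^!,-t)=1$. Since $A^!$ is the diagonal part of $\Ext_A(\F,\F)$, formula \eqref{euler} shows that this holds exactly when
$$\delta_q(A):=\sum_{p<q}(-1)^p\dim\Ext^{p,q}_A(\F,\F)$$
vanishes for every $q$.

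Let $Y$ be a triangulation of $S^2\times[0,1]$ that has two vertices at edge distance at least $3$. Identify these two vertices to a single vertex $v$. The result is a pure $3$-dimensional simplicial complex $X\simeq S^1\vee S^2$. Let $Q$ be the poset of nonempty faces of $X$, and let $Q'\subset Q$ consist of the faces of positive dimension. Define $\Gamma$ to be the ordinal sum
$$\{*\}\ <\ Q\ <\ \{y,y'\}\ <\ \{z\},$$
with $y$ and $y'$ incomparable. Then $\Gamma$ is ranked. The poset $Q$ occupies ranks $1$ to $4$, the elements $y,y'$ have rank $5$, and $z$ has rank $6$.

The poset $Q'$ is the same for $X$ as for $Y$, so $\Delta(Q')$ is a deformation retract of $Y$ with its vertices removed. Thus it is a simply connected $2$-dimensional complex. Moreover, the map
\begin{equation}\label{onto}
H_2(\Delta(Q'))\to H_2(\Delta(Q))=\F
\end{equation}
is onto, because some sphere $S^2\times\{c\}$ misses the vertices.

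\begin{lemma}\label{ex1}
The nonzero spaces $\Ext^{p,q}_{A'_\Gamma}(\F,\F)$ with $p\ne q$ have the following dimensions:
$$\dim\Ext^{3,5}=\dim\Ext^{4,5}=2,\qquad\dim\Ext^{4,6}=\dim\Ext^{5,6}=1 .$$
\end{lemma}

\begin{proof}
By \eqref{shelton} we must find the reduced cohomology of each $\Delta(\Gamma_{b,q})$ below degree $q-2$. If $b\in Q$, then $[*,b]$ is Boolean. So $\Delta(\Gamma_{b,q})$ is a subdivision of the $(q-2)$-skeleton of a simplex, and it contributes nothing.

For $b=y$, there is nothing below degree $q-2$ when $q\le2$. The poset $\Gamma_{y,3}$ of triangles and tetrahedra is connected, and $\Gamma_{y,4}=Q'$ is simply connected. The poset $\Gamma_{y,5}=Q$ contributes one dimension in each of the bidegrees $(3,5)$ and $(4,5)$. The same holds for $y'$.

For $q\ge2$, the complex $\Delta(\Gamma_{z,q})$ is the suspension of $\Delta(\Gamma_{y,q-1})$. So $z$ contributes one dimension in each of the bidegrees $(4,6)$ and $(5,6)$, and nothing else.
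\end{proof}

\begin{lemma}\label{ex2}
For $p=1,2,3,4$, the space $\Ext^{p,5}_{A_\Gamma}(\F,\F)$ has dimension $0,0,2,1$ respectively.
\end{lemma}

\begin{proof}
A chain of span less than $5$ lies in ranks $0$ to $4$, in ranks $1$ to $5$, or in ranks $2$ to $6$. The chains of the first two kinds form the join $Z$ of $\Delta(Q)$ with the three points $*,y,y'$. Those of the third kind form the cone with apex $z$ on the subcomplex $Z'\subset Z$ that is the join of $\Delta(Q')$ with the two points $y,y'$. Hence $\tilde H_i(\Delta_5)\cong H_i(Z,Z')$.

The reduced homology of $Z$ is $\F^2$ in degrees $2$ and $3$, and is zero otherwise. That of $Z'$ lies in degree $3$. By \eqref{onto}, the map
$$H_3(Z')=H_2(\Delta(Q'))\otimes\tilde H_0(\{y,y'\})\longrightarrow H_2(\Delta(Q))\otimes\tilde H_0(\{*,y,y'\})=H_3(Z)$$
has rank one. So $\tilde H_i(\Delta_5)$ has dimension $0,0,2,1$ for $i=0,1,2,3$. Now apply \ref{intro1}.
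\end{proof}

\begin{proof}[Proof of \ref{intro4}]
By \ref{ex1} and \eqref{shelton}, $A'_\Gamma$ is quadratic and $\Gamma$ is uniform. Hence $A_\Gamma$ is quadratic as well. Lemma \ref{ex1} gives $\delta_q(A'_\Gamma)=0$ for all $q$, while Lemma \ref{ex2} gives $\delta_5(A_\Gamma)=-1$. This proves (1).

By \ref{original}, the splitting algebra of $\Gamma^{\rm op}$ is the opposite algebra of $A_\Gamma$, so it is quadratic. The element $v$ has rank $5$ in $\Gamma^{\rm op}$, and $(\Gamma^{\rm op})_{v,3}$ is the poset of edges and triangles of $X$ that contain $v$. It is disconnected, with one component for each of the two identified vertices. This proves (2).
\end{proof}

\end{document}
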